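# Minimal quasitriangular pointed Hopf algebras by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuoka described the minimal quasitriangular pointed Hopf algebras that are generated by skew-primitives, over an algebraically closed field of characteristic zero. They are explicit quotients of Drinfeld doubles of bosonized Nichols algebras. We give a short proof in which one dimension count yields both the kernel of the quotient map and generators for the two halves of the double. Separately, we give a direct proof of Masuoka's classification of thin Hopf ideals over an arbitrary field.

## 1. Introduction

### Notation

Let $\gamma$ be a grouplike element. We call $x$ *$\gamma$-primitive* if $\Delta x=x\otimes1+\gamma\otimes x$. A *skew-primitive* is such an element times a grouplike. An element $x$ has *weight* $\chi$ if $\delta x\delta^{-1}=\chi(\delta)x$ for all grouplikes $\delta$. It has *type* $(\gamma,\chi)$ if it is $\gamma$-primitive of weight $\chi$.

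Let $W$ be a Yetter–Drinfeld module over an abelian group $G$. The bosonized Nichols algebra $\mathfrak B(W)\#G$ is the unique graded Hopf algebra with the following properties [AS, §2].

* Its parts of degree $0$ and $1$ are $kG$ and $W\otimes kG$. The group $G$ acts on $W$ by conjugation, and the component $W_g$ consists of $g$-primitives.
* It is generated in degrees $0$ and $1$, and all its skew-primitives lie in these degrees.

A *skew pairing* of Hopf algebras is a linear map $\tau:B\otimes H\to k$ with $\tau(1,\cdot)=\varepsilon$, $\tau(\cdot,1)=\varepsilon$ and

$$\tau(bc,h)=\tau(b,h_{(1)})\tau(c,h_{(2)}),\qquad \tau(b,hl)=\tau(b_{(1)},l)\tau(b_{(2)},h).\tag{1}$$

Its *double* $D=B\bowtie H$ [DT] is the coalgebra $B\otimes H$, made into a Hopf algebra containing $B$ and $H$ by the rules $bh=b\otimes h$ and

$$hb=\tau(b_{(1)},h_{(1)})\,b_{(2)}h_{(2)}\,\tau^{-1}(b_{(3)},h_{(3)}).\tag{2}$$

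If $H$ is finite-dimensional and $\tau$ is non-degenerate, this is the Drinfeld double $D(H)$.

Let $F$ and $G$ be the groups of grouplikes of $B$ and $H$. By (2), they commute with each other. Suppose that $v\in B$ is $f$-primitive, $w\in H$ is $g$-primitive, and $\tau(v,G)=0=\tau(F,w)$. Then (2) gives, for $f'\in F$ and $g'\in G$,

$$\begin{gathered}g'vg'^{-1}=\tau(f,g')v,\qquad f'wf'^{-1}=\tau(f',g)^{-1}w,\\ wv-\tau(f,g)vw=\tau(v,w)(1-fg).\end{gathered}\tag{3}$$

### The doubles and their ideals

Take abelian groups $F,G$, a bicharacter $\tau_0:F\times G\to k^\times$, and elements $f_i\in F$, $g_i\in G$ for $i\in I$. Define characters of $F\times G$ by

$$\chi_i(fg)=\tau_0(f,g_i)\tau_0(f_i,g).$$

Let $V$ have a basis $v_i$ of types $(f_i,\chi_i|_F)$, and let $W$ have a basis $w_i$ of types $(g_i,\chi_i^{-1}|_G)$. Put $B=\mathfrak B(V)\#F$ and $H=\mathfrak B(W)\#G$. Let $\tau$ be the skew pairing that extends $\tau_0$ and satisfies

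$$\tau(v_i,w_j)=\delta_{ij},\qquad \tau(V,G)=0=\tau(F,W).$$

We call $D=B\bowtie H$ a *Nichols double*. In $D$, the elements $v_i$ and $w_i$ have weights $\chi_i$ and $\chi_i^{-1}$. (Replacing $v_i$ by $-v_i$ turns the last relation of (3) into the form printed in [Ma].)

Let $T$ be a subgroup of $\bigcap_i\ker\chi_i$, the group of central grouplikes. Then $V$ and $W$ are Yetter–Drinfeld modules over $\Gamma=(F\times G)/T$. Let $V_T$ and $W_T$ be spanned by those $v_i$, respectively $w_i$, for which $f_ig_i\in T$. Given a Yetter–Drinfeld submodule $Z\subset V_T$ and an injective morphism $\zeta:Z\to W_T$, both over $\Gamma$, define the ideal

$$\mathfrak a(T,Z,\zeta)=\bigl(t-1,\ z-\zeta(z)\ :\ t\in T,\ z\in Z\bigr)\subset D.$$

### The theorems

A quasitriangular Hopf algebra $(A,\mathcal R)$ is *minimal* if no proper Hopf subalgebra $A'$ satisfies $\mathcal R\in A'\otimes A'$. The main theorem is the following.

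**Theorem 1** ([Ma, Theorem 7.2]). *Let $k$ be algebraically closed of characteristic zero. Let $A$ be a minimal quasitriangular pointed Hopf algebra generated by skew-primitives. Then, as a quasitriangular Hopf algebra,*

$$A\cong D(H)/\mathfrak a(T,Z,\zeta),$$

*where $H=\mathfrak B(W)\#G$ is finite-dimensional and $D(H)$ is a Nichols double with non-degenerate pairing.*

Our proof also gives $T\cap F=T\cap G=1$ and

$$\dim A=\frac{(\dim H)^2}{2^{\dim Z}\,|T|}.$$

A Hopf ideal of a Nichols double is *thin* if it meets both $V$ and $W$ in zero.

**Theorem 2** ([Ma, Proposition 5.2 and Theorem 5.4]). *Let $D$ be a Nichols double over any field, with $F$, $G$ and $I$ possibly infinite.*

*(a) Every $\mathfrak a(T,Z,\zeta)$ is a thin Hopf ideal.*

*(b) If $\chi_i\ne1$ for all $i$, then every thin Hopf ideal has this form.*

### Earlier work and what is new

Radford [R] proved that every minimal quasitriangular Hopf algebra is a quotient of a Drinfeld double. The minimal triangular pointed ones were classified by Gelaki [G], together with [AEG, Theorem 6.1]. Theorems 1 and 2 are due to Masuoka, and his are the only proofs I know of.

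Angiono [An] later proved that, over an algebraically closed field of characteristic zero, every finite-dimensional pointed Hopf algebra with abelian group is generated by skew-primitives. This makes the generation hypothesis of Theorem 1 automatic. His proof rests on the classification and explicit presentation of the finite-dimensional Nichols algebras of diagonal type, and we do not use it.

Masuoka starts from Radford's surjection $B\bowtie H\to A$ and uses three further ingredients:

* a braided version of Radford's projection theorem, to pass generation from $A$ to $B$ and $H$;
* non-degeneracy criteria for pairings of braided Hopf algebras, based on his earlier work;
* Theorem 2, for which he constructs a model of the quotient by a cocycle deformation theorem from another paper.

**What is new here is the proofs.** For Theorem 1, a single chain of inequalities, (7) below, replaces the first and third ingredients. It is a Hopf algebra analogue of the formula $|BH|=|B||H|/|B\cap H|$ for finite groups. A short calculation with (1) replaces the second ingredient. Apart from Radford's surjection, we quote only the textbook facts listed in Section 2. The proof also avoids a delicate passage from $A$ to $\operatorname{gr}A$ made in [Ma]; see Section 6.

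Theorem 1 is proved in Sections 2–4, independently of Theorem 2. In Section 5 we prove Theorem 2 without constructing a model of the quotient.

Step 1 of Section 4 and the last paragraph of the proof of Theorem 2(b) follow Masuoka. Lemma 3 is classical. Using it to force relations in the dual of $\operatorname{gr}A$ is a technique of Andruskiewitsch and Schneider [AS].

## 2. Standard facts

**(F1)** (Radford [R, Theorems 1 and 2].) Let $(A,\mathcal R)$ be minimal quasitriangular. The two tensor legs of $\mathcal R$ span finite-dimensional Hopf subalgebras $B,H\subset A$ with a non-degenerate skew pairing $\tau$. Multiplication $\pi:D(H)=B\bowtie H\to A$ is a surjective map of quasitriangular Hopf algebras.

**(F2)** (Nichols–Zoeller [Mo, Theorem 3.1.5].) A finite-dimensional Hopf algebra is free, on either side, over each Hopf subalgebra.

**(F3)** ([Mo, Chapter 5], [AS].) Let $C$ be a pointed coalgebra with coradical filtration $C_n$.

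* A subcoalgebra $C'$ is pointed, with $C'_n=C'\cap C_n$. A quotient of $C$ is pointed, and its grouplikes are the images of those of $C$. A tensor product of pointed coalgebras is pointed.
* (Taft–Wilson.) Put $P_{\gamma,\delta}=\{x:\Delta x=x\otimes\delta+\gamma\otimes x\}$. Then $C_1/C_0=\bigoplus_{\gamma,\delta}P_{\gamma,\delta}/k(\gamma-\delta)$.
* (Heyneman–Radford.) A coalgebra map that is injective on $C_1$ is injective on $C$.
* If $C$ is a Hopf algebra, then $\operatorname{gr}C=\bigoplus C_n/C_{n-1}$ is a graded Hopf algebra whose skew-primitives have degree at most $1$.

We also use the following identity, checked by expanding the coproduct. If $x$ is $\gamma$-primitive, $y$ is $\delta$-primitive and $\gamma\delta=\delta\gamma$, then

$$\gamma y\gamma^{-1}=qy,\quad \delta x\delta^{-1}=q^{-1}x\quad\Longrightarrow\quad xy-qyx\ \text{ is $\gamma\delta$-primitive}.\tag{4}$$

Until the end of Section 4, $k$ is algebraically closed of characteristic zero.

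**Lemma 3.** *In a finite-dimensional graded Hopf algebra, a $\gamma$-primitive $x$ that is homogeneous of positive degree and commutes with $\gamma$ is zero.*

*Proof.* Otherwise let $n\geq2$ be minimal with $x^n=0$. Then

$$0=\Delta(x^n)=\sum_i\binom ni x^i\gamma^{n-i}\otimes x^{n-i}.$$

The terms have different bidegrees, and the term with $i=1$ is nonzero. This is a contradiction. ∎

Let $A$ be a finite-dimensional pointed Hopf algebra with abelian group $\Gamma$. Conjugation by $\gamma$ is diagonalizable on the space of $\gamma$-primitives. By Lemma 3 applied to $\operatorname{gr}A$, its fixed vectors lie in $k\Gamma$, so they form the space $k(1-\gamma)$. Let $X_\gamma(A)$ be the sum of the other eigenspaces, and put $X(A)=\bigoplus_\gamma X_\gamma(A)$. The Taft–Wilson theorem becomes

$$A_1=k\Gamma\oplus\bigl(X(A)\otimes k\Gamma\bigr).\tag{5}$$

The following are immediate from the definition:

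* $X(A)$ has a basis of elements of types $(\gamma,\chi)$ with $\chi(\gamma)\neq1$.
* Every algebra map $A\to k$ vanishes on $X(A)$.
* $X_\gamma(B)\subset X_\gamma(A)$ for every Hopf subalgebra $B$ containing $\gamma$.

## 3. A lower bound

**Proposition 4.** *Let $A$ be a finite-dimensional pointed Hopf algebra with abelian group $\Gamma$. Let $B,H$ be Hopf subalgebras with groups $F,G$ such that $\Gamma=FG$. Suppose that $V=X(B)$ and $W=X(H)$ are stable under conjugation by $\Gamma$. Suppose also that*

$$\chi(\gamma')\chi'(\gamma)=1\tag{6}$$

*whenever $(\gamma,\chi)$ and $(\gamma',\chi')$ are types of nonzero elements of $Z=V\cap W$. Put $d=2^{\dim Z}|F\cap G|$. Then, inside $\operatorname{gr}A$,*

$$\dim\bigl((\operatorname{gr}B)(\operatorname{gr}H)\,k\Gamma\bigr)\ \geq\ \frac{\dim B\,\dim H}{d}.$$

*Proof.* We find a quotient of $E=\operatorname{gr}A$ in which $\operatorname{gr}H$ embeds while $\operatorname{gr}B$ has small image.

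Choose a basis $x_i$ of $X(A)$, of types $(\gamma_i,\psi_i)$, that contains bases of $V$ and $W$ and begins with a basis $x_1,\dots,x_m$ of $Z$. Regard each character $\chi$ of $\Gamma$ as a grouplike of the graded Hopf algebra $E^*$, vanishing in positive degrees. Define $\xi_i\in E^*$ of degree $1$ by $\xi_i(x_j\gamma)=\delta_{ij}$.

Evaluating on $E$ shows that $\xi_i$ is $\psi_i$-primitive, and that

$$(\xi_i\chi)(x_j\gamma)=\delta_{ij}\chi(\gamma),\qquad \chi\xi_i=\chi(\gamma_i)\,\xi_i\chi .$$

Let $L\subset E^*$ be the Hopf subalgebra generated by the characters of $\Gamma$ and the $\xi_i$ with $x_i\in W$. Let $p:E\to L^*$ be the dual Hopf algebra map.

*The map $p$ is injective on $M=(\operatorname{gr}H)k\Gamma$.* Indeed, $M$ is a subcoalgebra with $M_1=k\Gamma\oplus(W\otimes k\Gamma)$. The functionals $\chi$ and $\xi_i\chi$ in $L$ separate the points of $M_1$, so Heyneman–Radford applies.

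The translates of $\operatorname{gr}H$ by representatives of $\Gamma/G$ are subcoalgebras with disjoint sets of grouplikes. Their sum $M$ is therefore direct, and

$$\dim M=\dim H\cdot|F|/|F\cap G|.$$

*The image $L'$ of $L$ in $(\operatorname{gr}B)^*$ has dimension at most $2^m|F|$.* Let $i,j\leq m$. By (6) we have $\psi_i(\gamma_i)^2=1$, so $\psi_i(\gamma_i)=-1$. By (4) and (6), the element

$$\xi_i\xi_j-\psi_i(\gamma_j)\xi_j\xi_i$$

is $\psi_i\psi_j$-primitive. It commutes with $\psi_i\psi_j$, because $(\psi_i\psi_j)(\gamma_i\gamma_j)=(-1)^2=1$. So it is zero by Lemma 3.

Thus $\xi_1,\dots,\xi_m$ commute up to scalars, and the case $i=j$ gives $\xi_i^2=0$. The other generators $\xi_i$ of $L$ vanish on $\operatorname{gr}B$. Hence $L'$ is spanned by the products $\xi_{i_1}\cdots\xi_{i_r}\chi$ with $i_1<\dots<i_r\leq m$ and $\chi$ a character of $F$. This proves the bound.

Now put

$$N=\{b\in\operatorname{gr}B:\ b_{(1)}\otimes p(b_{(2)})=b\otimes1\}.$$

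This is the annihilator of $(\operatorname{gr}B)^*\cdot(L'\cap\ker\varepsilon)$. So (F2) gives

$$\dim N=\dim B/\dim L'\geq\dim B/(2^m|F|).$$

It remains to show that multiplication $N\otimes M\to E$ is injective. Its composite with $(\mathrm{id}\otimes p)\Delta$ is

$$b\otimes h\mapsto bh_{(1)}\otimes p(h_{(2)}).$$

This is injective because $p|_M$ is injective and the map $a\otimes h\mapsto ah_{(1)}\otimes h_{(2)}$ of $E\otimes M$ has the inverse $a\otimes h\mapsto aS(h_{(1)})\otimes h_{(2)}$. Therefore $\dim NM=\dim N\dim M\geq\dim B\dim H/d$. ∎

## 4. Proof of Theorem 1

Take $B$, $H$, $\tau$ and $\pi:D=B\bowtie H\to A$ from (F1). The Hopf algebras $B$ and $H$ are pointed. Let $F$ and $G$ be their groups. By (F3), the group of $A$ is $\Gamma=FG$.

**Step 1. The groups.** Since $H^*\cong B^{\mathrm{cop}}$ is pointed, the simple $H$-modules are the characters $\tau(f,\cdot)$ with $f\in F$. If $g\in G$ satisfies $\tau(F,g)=1$, then $g-1$ lies in the Jacobson radical of $H$. It is then a nilpotent element of the commutative semisimple algebra $k\langle g\rangle$, so $g=1$.

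The same holds with $B$ and $H$ exchanged. Thus $\tau_0=\tau|_{F\times G}$ is a non-degenerate bicharacter. In particular $F$ and $G$ are abelian, and by (2) so is $\Gamma$.

**Step 2. Proposition 4 applies.** Put $V=X(B)$, $W=X(H)$ and $Z=V\cap W\subset A$. Algebra maps to $k$ vanish on $V$ and $W$, so $\tau(V,G)=0=\tau(F,W)$. Hence (3) holds, and $V$ and $W$ are $\Gamma$-stable.

Let $z,z'\in Z$ be nonzero of types $(\gamma,\chi)$ and $(\gamma',\chi')$. Then $\gamma,\gamma'\in F\cap G$. Applying (3) to $z\in V$ and to $z'\in W$ gives

$$\chi(\gamma')=\tau(\gamma,\gamma'),\qquad\chi'(\gamma)=\tau(\gamma,\gamma')^{-1}.$$

This proves (6).

**Step 3. The count.** Let $K\subset B\cap H$ be the Hopf subalgebra generated by $F\cap G$ and $Z$. Let $x_1,\dots,x_m$ be the basis of $Z$ used in Section 3. In $\operatorname{gr}K$, consider the Hopf subalgebras generated by $F\cap G$ and $x_1,\dots,x_i$, for $0\leq i\leq m$. They increase strictly, as one sees in degree $1$. By (F2), the dimension at least doubles at each step. So $\dim K\geq d=2^m|F\cap G|$.

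Let $\mathfrak a\subset\ker\pi$ be the ideal of $D$ generated by the elements $x\otimes1-1\otimes x$, for $x\in F\cap G$ and for $x\in Z$. The two copies of $K$ agree in $D/\mathfrak a$. So $D/\mathfrak a$ is a quotient of the vector space $B\otimes_KH$. By (F2) and Proposition 4,

$$\begin{aligned}\dim A\ \leq\ \dim D/\mathfrak a\ &\leq\ \frac{\dim B\dim H}{\dim K}\ \leq\ \frac{\dim B\dim H}{d}\\ &\leq\ \dim\bigl((\operatorname{gr}B)(\operatorname{gr}H)k\Gamma\bigr)\ \leq\ \dim A.\end{aligned}\tag{7}$$

Equality holds throughout. The first equality says that

$$\ker\pi=\mathfrak a .$$

The last says that $\operatorname{gr}A=(\operatorname{gr}B)(\operatorname{gr}H)k\Gamma$. In degree $1$, this gives

$$X(A)=V+W.$$

Let $B'\subset B$ be the Hopf subalgebra generated by $F$ and $V$. Let $H'\subset H$ be the one generated by $G$ and $W$. By (2), $B'H'$ is a subalgebra of $A$. It contains $\Gamma$ and $X(A)$, hence all skew-primitives by (5). The generation hypothesis now gives $A=B'H'$.

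Since $K\subset B'\cap H'$, the space $A$ is a quotient of $B'\otimes_KH'$. Thus $\dim A\leq\dim B'\dim H'/\dim K$. Comparison with (7) yields

$$B'=B,\qquad H'=H.$$

**Step 4. The two halves are bosonized Nichols algebras.** Put $B(n)=V^n\,kF$ and $H(n)=W^n\,kG$. These spaces span $B$ and $H$, and they are compatible with products and coproducts in the graded sense. We claim that

$$\tau(B(r),H(n))=0\qquad(r\neq n).$$

For $r=0$, this holds because $\tau(f,\cdot)$ is an algebra map vanishing on $W$. Next let $v\in V$ be $f$-primitive. We know that $\tau(v,H(0))=0$. The identity

$$\tau(v,hl)=\tau(v,l)\varepsilon(h)+\tau(f,l)\tau(v,h)$$

shows that $\tau(v,H(n))=0$ for $n\geq2$. The first formula in (1) now gives the claim by induction on $r$.

Since $\tau$ is non-degenerate, the sums $\sum B(n)$ and $\sum H(n)$ are direct. So $B$ and $H$ are graded Hopf algebras generated in degrees $0$ and $1$. By (5), their parts of degree $1$ are $V\otimes kF$ and $W\otimes kG$, and their skew-primitives have degree at most $1$. Therefore

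$$B=\mathfrak B(V)\#F,\qquad H=\mathfrak B(W)\#G.$$

**Step 5. The data.** Let $v\in V$ be $f$-primitive and $w\in W$ be $g$-primitive. For $f'\in F$ and $g'\in G$, formula (1) gives

$$\tau(vf',w)=\tau(v,w)=\tau(v,g'w),$$

$$\tau(f'v,w)=\tau(f',g)\tau(v,w),\qquad\tau(v,wg')=\tau(f,g')\tau(v,w).$$

The first line and Step 4 show that $\tau$ is non-degenerate on $V\times W$. Both lines, together with (3), show that $\tau(\gamma v\gamma^{-1},w)=\tau(v,\gamma^{-1}w\gamma)$ for $\gamma\in\Gamma$.

Choose a basis $v_i$ of $V$ of types $(f_i,\chi_i)$, with $\chi_i$ characters of $\Gamma$. The dual basis $w_i$ of $W$ then has weights $\chi_i^{-1}$. By (3) and Step 1, the spaces $X_g(H)$ are the weight spaces of $F$ on $W$. So each $w_i$ is $g_i$-primitive for some $g_i\in G$. Now (3) gives $\chi_i(fg)=\tau_0(f,g_i)\tau_0(f_i,g)$. Thus $D$ is a Nichols double.

Let $T=\{(\gamma,\gamma^{-1}):\gamma\in F\cap G\}$ be the kernel of $F\times G\to\Gamma$. Every $\chi_i$ is trivial on $T$, and $T\cap F=T\cap G=1$. Identify $Z$ with $Z\otimes1\subset D$ and put $\zeta(z\otimes1)=1\otimes z$. This is an injective morphism of Yetter–Drinfeld modules over $\Gamma$.

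Suppose that $v_i$ and $w_j$ occur in the two expansions of an element of $Z$ of type $(\gamma,\chi)$. Then $\chi_i=\chi=\chi_j^{-1}$. Since $\tau_0$ is non-degenerate, $f_j=f_i^{-1}$ and $g_j=g_i^{-1}$. Also $f_i=\gamma=g_j$ in $\Gamma$. Hence $f_ig_i=f_jg_j=1$ in $\Gamma$.

This shows that $Z\subset V_T$ and $\zeta(Z)\subset W_T$. So $\ker\pi=\mathfrak a=\mathfrak a(T,Z,\zeta)$, and (7) gives the formula for $\dim A$. ∎

## 5. Proof of Theorem 2

Now $k$ is arbitrary and $D$ is any Nichols double. For a subgroup $T\subset\bigcap_i\ker\chi_i$, put $\Gamma=(F\times G)/T$ and

$$\bar D=D/(t-1:t\in T)=\mathfrak B(V)\otimes\mathfrak B(W)\otimes k\Gamma,$$

where the last identification is by multiplication. As a coalgebra, $\bar D$ is bigraded by the degrees in $V$ and $W$. Write $\bar D(n)$ for its part of total degree $n$.

**Lemma 5.** *The skew-primitives of $\bar D$ lie in $\bar D(0)\oplus\bar D(1)$.*

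*Proof.* It suffices to consider a skew-primitive $x$ of a fixed bidegree $(r,n)$. If $n=0$, then $x$ lies in $\mathfrak B(V)\otimes k\Gamma$. This is $\mathfrak B(V)\#\Gamma$, because a Nichols algebra depends only on its braiding [AS, §2]. So $x$ has degree at most $1$. The case $r=0$ is the same.

Suppose that $r,n>0$. Write $x=\sum b_{s,\gamma}\,s\gamma$, where $b_{s,\gamma}\in\mathfrak B(V)$ and $s$ runs through a $G$-homogeneous basis of $\mathfrak B(W)(n)$, with $G$-degrees $|s|$. The component of $\Delta x$ in bidegrees $(r,0)\otimes(0,n)$ is

$$\sum b_{s,\gamma}\,|s|\gamma\otimes s\gamma .$$

It vanishes because $x$ is skew-primitive. So all $b_{s,\gamma}$ are zero. ∎

**Proof of (a).** Let $Y=\{z-\zeta(z):z\in Z\}\subset\bar D$. It is spanned by skew-primitives, so it generates a Hopf ideal.

If $f_ig_i\in T$, then $\tau_0(f_i,g_j)\tau_0(f_j,g_i)=1$ for all $j$. It follows that every $u\in V_T\oplus W_T$ of weight $\chi$ satisfies

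$$v_ju=\chi(f_j)uv_j,\qquad w_ju=\chi(g_j)uw_j\qquad\text{in }\bar D.$$

For two factors from $V$, or two from $W$, this follows from (4) and Lemma 5. For mixed factors it is (3).

Consequently the ideal generated by $Y$ is $Y\bar D$, and left multiplication by such a $u$ maps $\bar D(n)$ into $\bar D(n+1)$. So $Y\bar D$ is a graded subspace. It is zero in degree $0$ and equals $Y\otimes k\Gamma$ in degree $1$. Since $Y\cap V=0=Y\cap W$, the ideal is thin. ∎

**Proof of (b).** Let $\pi:D\to A$ be the quotient by a thin Hopf ideal, and put $T=\{t\in F\times G:\pi(t)=1\}$. Since $\pi(v_i)\neq0$, every $\chi_i$ is trivial on $T$. We may therefore regard $\pi$ as a map on $\bar D$. It is injective on $k\Gamma$, because distinct grouplikes are linearly independent.

All weights in $\bar D(1)$ are non-trivial, so $\pi(\bar D(1))\cap k\Gamma=0$. Let $x\in\bar D(1)\cap\ker\pi$, and write $x=\sum x_{\gamma,\delta}$ with $x_{\gamma,\delta}\in P_{\gamma,\delta}\cap\bar D(1)$. The component of $(\Delta\otimes\mathrm{id})\Delta\pi(x)=0$ in $k\Gamma\otimes\pi(\bar D(1))\otimes k\Gamma$ is

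$$\sum\gamma\otimes\pi(x_{\gamma,\delta})\otimes\delta .$$

So every $x_{\gamma,\delta}$ lies in $\ker\pi$. Thus the kernel of $\pi$ on $\bar D(0)\oplus\bar D(1)$ is $Y\otimes k\Gamma$, where $Y=(V\oplus W)\cap\ker\pi$ is a Yetter–Drinfeld submodule. By thinness, $Y=\{z-\zeta(z):z\in Z\}$ for a submodule $Z\subset V$ and an injective morphism $\zeta:Z\to W$.

Choose a complement $V_0$ of $Z$ in $V$ that is spanned by some of the $v_i$. Let $U\subset\bar D$ be the Hopf subalgebra generated by $V_0$, $W$ and $\Gamma$. By (3), $U=R_0\otimes\mathfrak B(W)\otimes k\Gamma$, where $R_0$ is the subalgebra generated by $V_0$. Its part of degree at most $1$ meets $Y\otimes k\Gamma$ in zero. By Lemma 5 and (F3), $\pi$ is injective on $U$. For the same reason it is injective on $\mathfrak B(V)\otimes k\Gamma$.

The subalgebra $U+(Y)$ contains $V$, $W$ and $\Gamma$, so it equals $\bar D$. Since $\pi$ vanishes on $(Y)$ and is injective on $U$, we get $\ker\pi=(Y)$.

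It remains to show that $Z\subset V_T$ and $\zeta(Z)\subset W_T$. Let $z=\sum c_iv_i\in Z$ be a weight vector. Write $\zeta(z)=\sum e_iw_i$, $y=z-\zeta(z)$ and $q_j=\tau_0(f_j,g_j)$. By (3),

$$\begin{aligned}w_jy-q_jyw_j&=c_j(1-f_jg_j)-\bigl(w_j\zeta(z)-q_j\zeta(z)w_j\bigr)&&\text{if }c_j\neq0,\\ yv_j-q_jv_jy&=-e_j(1-f_jg_j)+(zv_j-q_jv_jz)&&\text{if }e_j\neq0.\end{aligned}$$

The left sides lie in $\ker\pi$. The right sides lie in $U$ and in $\mathfrak B(V)\otimes k\Gamma$ respectively, so they vanish. Their parts of degree $0$ give $f_jg_j\in T$ in both cases. ∎

**The converse of Theorem 1.** Suppose that $H$ is finite-dimensional, $\tau$ is non-degenerate, and $T\cap F=T\cap G=1$. The proof of (a) shows that $B_1$ and $H_1$ embed in $D/\mathfrak a(T,Z,\zeta)$. By (F3), so do $B$ and $H$. Their images are therefore the spans of the tensor legs of the induced $R$-matrix, and they generate the quotient. So the quotient is minimal quasitriangular. It is also pointed and generated by skew-primitives.

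## 6. A remark on the generation hypothesis

In [Ma, §2.3 and the proof of Lemma 7.4], generation of $A$ by skew-primitives is treated as equivalent to generation of $\operatorname{gr}A$ by skew-primitives. That lemma then concludes, under semisimplicity and stability assumptions, that Hopf subalgebras of $A$ inherit the property.

This step is not formal, and it fails in infinite dimension. Take the De Concini–Kac algebra $U_q^{\geq0}(\mathfrak{sl}_3)$ at a root of unity of odd order $\ell\geq5$. It is generated by skew-primitives. It contains the coordinate algebra of a Borel subgroup of type $A_2$ as a Hopf subalgebra [DKP], and the two assumptions just mentioned hold. But a skew-primitive function restricts to an additive character of the unipotent radical. That group is not abelian, so such functions do not generate the subalgebra.

In the finite-dimensional setting of Theorem 1, the step can be justified by Angiono's later theorem. The proof above does not need it. It uses the generation hypothesis once, for $A$ itself, to obtain $A=B'H'$ in Step 3.
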